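\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Mbar}{\overline M_{0,n}(X,\beta)}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title[Divisors on spaces of stable maps via resultants]{Divisors on the Spaces of Stable Maps to Flag Varieties via Resultants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Oprea's presentation of the group of divisor classes on the moduli spaces of genus zero stable maps to $SL$ flag varieties. Away from codimension $2$, we compare the target with a product of projective lines. This reduces the theorem to a count of resultants. The argument applies to every homogeneous space $G/P$.
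\end{abstract}

\maketitle

The divisor classes on the spaces of genus zero stable maps were determined by Pandharipande \cite{P} for projective spaces, and by Oprea \cite{O} for $SL$ flag varieties. In this note we reprove Oprea's theorem by an elementary method which does not depend on the type of the group.

Let $X=G/P$ be a complex projective homogeneous space of positive dimension. Cohomology and Chow groups have rational coefficients throughout, and $h^k(X)$ is the $k$th Betti number. We write $x_1,\ldots,x_l$ for the classes of the Schubert divisors, so that $l=h^2(X)$. We fix a curve class $\beta$ whose degrees
$$d_i=x_i\cdot\beta$$
are all positive. This hypothesis is implicit in Oprea's statement, which divides by the $d_i$, and it cannot be omitted (remark \ref{zero}). Each $\gamma\in H^4(X)=A^2(X)$ gives a divisor class
$$\kappa(\gamma)=\pi_\star ev^\star\gamma\in A^1(\Mbar),$$
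where $\pi$ is the universal curve and $ev$ is the universal map. The evaluation at the $i$th marking is denoted $ev_i$.

Suppose first that $X$ is an $SL$ flag variety, with tautological quotients
$$V\otimes\cO_X=\cQ_0\to\cQ_1\to\ldots\to\cQ_l\to\cQ_{l+1}=0.$$
Then $x_i=c_1(\cQ_i)$. We put $\cK_i=\ker(\cQ_i\to\cQ_{i+1})$ and $d_0=d_{l+1}=0$.

\begin{theorem}[Oprea {\cite[theorem 1]{O}}]\label{sl}
For an $SL$ flag variety $X$, the group $H^2(\Mbar)=A^1(\Mbar)$ is generated by
\begin{itemize}
\item the boundary divisors,
\item the classes $\kappa(c_1(\cQ_i)^2)$, $1\le i\le l$, and those of the classes $\kappa(c_2(\cK_i))$, $0\le i\le l$, which are nonzero,
\item if $n=1$ or $2$, one arbitrarily chosen class $ev_i^\star c_1(\cQ_j)$.
\end{itemize}
There is a relation expressing
\begin{equation}\label{rel}
\sum_{i=0}^l\kappa(c_2(\cK_i))+\sum_{i=1}^l\left(\frac{d_{i-1}+d_{i+1}}{2d_i}-1\right)\kappa(c_1(\cQ_i)^2)
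\end{equation}
as a combination of boundary divisors. Together with the relations pulled back from $\overline M_{0,n}$, it spans all relations among the generators. The group has dimension
\begin{equation}\label{dim}
\left\lfloor 2^{n-1}(d_1+1)\cdots(d_l+1)+\frac12\right\rfloor-1-\binom n2+h^4(X)-\binom{h^2(X)}2.
\end{equation}
\end{theorem}

The proof in \cite{O} has four parts. Generators are found from a torus flow on a resolution of the moduli space. Relations are found with the Deligne spectral sequence. The character of the symmetric group on $H^2(\overline M_{0,m})$ is computed. Finally, independence is deduced from this character and from the normal weights of six families of torus fixed loci. Later work \cite{CS}, \cite{CL} constructs test curves for these divisors, but takes the theorem as an input. We know of no other complete proof.

We replace these four parts by one dimension count on the variety $\Map(X)$ of morphisms $\PP^1\to X$ of class $\beta$. Let $\beta^\perp\subset H^2(X)$ be the hyperplane of classes of degree zero on $\beta$. Let $I_\beta\subset H^4(X)$ be the span of the products $xy$ with $x,y\in\beta^\perp$.

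\begin{proposition}\label{key}
For any $X=G/P$, every invertible regular function on $\Map(X)$ is constant. The map $\kappa:H^4(X)\to A^1(\Map(X))$ is surjective. Its kernel is $I_\beta$, which has dimension $\binom l2$.
\end{proposition}

Here is the idea. Up to algebraic homotopy, a map which avoids the codimension $2$ Schubert varieties is the same as $l$ rational functions $p_i/q_i$ with disjoint sets of poles. The space of such functions has no divisor classes. It has $\binom l2$ independent units, one for each resultant $\Res(q_i,q_j)$. The remaining maps form $h^4(X)$ divisors. So there are $h^4(X)$ generators and at most $\binom l2$ relations, and $I_\beta$ supplies that many.

The statement about invertible functions is what controls the relations among the boundary divisors. From the proposition we deduce the following result, of which theorem \ref{sl} is a special case. An extension to $G/P$ was anticipated, without proof, in \cite[remark 1]{O}.

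\begin{theorem}\label{general}
For any $X=G/P$, the group $H^2(\Mbar)=A^1(\Mbar)$ has dimension \eqref{dim}. Moreover:
\begin{enumerate}
\item[(i)] Its quotient by the span of the boundary divisors is identified, by means of $\kappa$, with
$$H^4(X)/I_\beta\quad\text{if }n\ne1,2,\qquad\quad H^4(X)/I_\beta\,\oplus\,\QQ\cdot ev_i^\star x_j\quad\text{if }n=1,2.$$
Here $i$ and $j$ may be chosen arbitrarily.
\item[(ii)] The boundary divisors are independent if $n\le3$. If $n\ge4$, the relations among them are the pullbacks of the relations among the boundary divisors of $\overline M_{0,n}$.
\end{enumerate}
\end{theorem}

Several ingredients have appeared before. Oprea \cite[section 1.3]{O} finds generators for Grassmannians by deleting a codimension $2$ Schubert variety, and notes that he was unable to treat other flag varieties this way. Our first section carries out such an extension. Lemma \ref{contract} is a weak form of Perrin's description of parabolic orbits as towers of affine bundles \cite{Pe}, which he used to prove the irreducibility of $\Map(X)$. For $G/B$, the functions $p_i/q_i$ underlie the coordinates of Finkelberg, Kuznetsov, Markarian and Mirkovi\'c \cite{FKMM}, and unipotent torsors on $\PP^1$ are used in a similar way in \cite{FM}. Configurations of torus invariant lines like those in lemma \ref{incidence} occur in \cite{KP} and \cite{O}. Lemma \ref{degzero} is the restriction to smooth curves of relations from \cite{P} and \cite{O}, and its proof is the easiest case of the method of de Jong and Starr \cite{dJS}. The passage from parametrized maps to marked ones is modeled on \cite{P}. Our contribution is the count of units, which gives the independence of the $\kappa$ classes and of the boundary divisors at the same time.

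The first section finds generators for $A^1(\Map(X))$ and bounds the number of relations. The second section exhibits the relations and proves the three statements above. The codimension $2$ and reconstruction results of \cite{O} are not discussed here.

\section{Generators on the space of parametrized maps.}

\subsection{Preliminaries.} We collect the standard facts which we will use.

\smallskip
{\bf Units and divisors.} For a normal irreducible variety $Y$, put
$$E(Y)=(\cO(Y)^\times/\CC^\star)\otimes\QQ.$$
The group $\cO(Y)^\times/\CC^\star$ is torsion free, so $E(Y)=0$ means that all units are constant. Let $Y'\subset Y$ be a nonempty open set. The definition of the divisor class group gives an exact sequence
\begin{equation}\label{exc}
0\to E(Y)\to E(Y')\xrightarrow{\ \mathrm{div}\ }\bigoplus_D\QQ\cdot D\to A^1(Y)\to A^1(Y')\to0,
\end{equation}
where $D$ runs over the prime divisors of $Y$ contained in $Y\setminus Y'$. On smooth varieties, $E$ and $A^1=\Pic\otimes\QQ$ are contravariant functors, and they do not change when $Y$ is replaced by $\mathbb A^k\times Y$. In particular, all members of a family of morphisms parametrized by $\mathbb A^1$ induce the same map on $E$ and on $A^1$.

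\smallskip
{\bf Stable maps.} The space $\overline M=\Mbar$ is a normal projective variety with finite quotient singularities \cite{FP}. It is irreducible \cite{T}, \cite[corollary 1]{KP} and rational \cite[theorem 3]{KP}. Rationality will only serve to identify $H^2$ with $A^1$.

Let $M=M_{0,n}(X,\beta)$ be the open set where the domain is smooth. For $n=3$ this is the smooth variety $\Map(X)$. The complement of $M$ is a union of distinct prime divisors \cite{FP}, \cite[corollary 2]{KP}. They are indexed by the unordered splittings of the markings and of $(d_1,\ldots,d_l)$ into two parts, in which a part of degree zero must receive at least two markings. Computations with the universal curve take place on the moduli stack, which has the same rational Chow groups as the coarse space.

\smallskip
{\bf Schubert cells.} For the following facts see \cite{BGG}. We may take $G$ semisimple and simply connected, with no simple factor contained in $P$. Choose a maximal torus $T$ and opposite Borel subgroups $B=TU$ and $B^-\subset P$, where $U$ is generated by the positive root groups. Let $o\in X$ be the base point. Number the simple roots so that $\alpha_1,\ldots,\alpha_l$ are those which are not roots of $P$. To each simple root $\alpha_a$ we attach:
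\begin{itemize}
\item the root group $u_a:\CC\to U$, the corresponding subgroup $L_a\cong SL_2$, and a representative $s_a\in L_a$ of the simple reflection,
\item the homomorphism $\xi_a:U\to\CC$ which satisfies $\xi_a(u_a(z))=z$ and kills the other root groups,
\item the minimal parabolic $P_a\supset B$ containing $L_a$. Its unipotent radical is $N_a=\ker\xi_a$, and $P_a/B\cong\PP^1$.
\end{itemize}
The cells $Uwo$ of $X$ are indexed by the minimal length coset representatives $w$ in the Weyl group. The closure $Y_w$ of $Uwo$ has codimension equal to the length of $w$, and the classes $[Y_w]$ form a basis of $H^\star(X)=A^\star(X)$. We have $x_i=[Y_{s_i}]$ for $1\le i\le l$. The dual basis of $H_2(X)$ is given by the lines
$$R_i=L_io\cong\PP^1,$$
with coordinate $z\mapsto u_i(z)o$ and $\infty\mapsto s_io$.

Let $W_2$ be the set of representatives of length $2$. It has $h^4(X)$ elements, each of the form $s_as_b$ with $b\le l$ and $a\ne b$. We set
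$$X^\circ=X\setminus\bigcup_{w\in W_2}Y_w.$$
This is the union of the cells of codimension at most $1$. It is covered by the open sets
\begin{equation}\label{charts}
X_i=N_iR_i=Uo\cup Us_io=Uo\cup s_iUo,\qquad1\le i\le l.
\end{equation}
To check these equalities, write $R_i$ as $u_i(\CC)o\cup\{s_io\}$ and as $u_i(\CC)o\cup s_iu_i(\CC)o$. Then use that $U=N_iu_i(\CC)$, that $u_i(\CC)$ fixes $s_io$, and that $s_i$ normalizes $N_i$.

\subsection{The target away from codimension two.} We compare $X^\circ$ with
$$Z=\{(z_1,\ldots,z_l)\in(\PP^1)^l:\text{ at most one }z_i\text{ equals }\infty\}.$$
The first step reduces to complete flags. Let $L\subset G$ be the semisimple subgroup generated by $L_1,\ldots,L_l$, and put $F=Lo$. The parabolic subgroup $L\cap P$ of $L$ contains none of the groups $u_1(\CC),\ldots,u_l(\CC)$, so it is a Borel subgroup. Thus $F$ is the complete flag variety of $L$. Its Schubert lines are the $R_i$, so $H_2(F)=H_2(X)$.

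\begin{lemma}\label{contract}
There is a morphism $\rho:\mathbb A^1\times X^\circ\to X^\circ$ such that $\rho_1$ is the identity and $\rho_0$ is a retraction onto $F^\circ$.
\end{lemma}

{\bf Proof.} Choose $\lambda:\CC^\star\to T$ with $\langle\alpha_a,\lambda\rangle=0$ for $a\le l$ and $\langle\alpha_a,\lambda\rangle>0$ for $a>l$. It commutes with $L$. For $t\ne0$, let $\rho_t$ be the action of $\lambda(t)$.

The cell $Uo$ is $T$-equivariantly a vector space, whose weights are the positive roots which are not roots of $P$. All these weights are nonnegative on $\lambda$, and those which vanish on $\lambda$ are the positive roots of $L$. Hence on $Uo$ the action extends to $t=0$, where it becomes the projection onto $(U\cap L)o$. Translating by $s_i\in L$, we get an extension on $s_iUo$, which retracts it onto $s_i(U\cap L)o$. The extensions agree on overlaps, because they agree for $t\ne0$. By \eqref{charts}, these charts cover $X^\circ$ and their images under $\rho_0$ cover $F^\circ$. \qed

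\begin{lemma}\label{torsor}
Let $X$ be a complete flag variety, and put $N=\bigcap_iN_i$. There is a Zariski locally trivial principal $N$-bundle $\phi=(\phi_1,\ldots,\phi_l):X^\circ\to Z$ such that the divisor $\phi_i^\star(\infty)$ is $Y_{s_i}\cap X^\circ$.
\end{lemma}

{\bf Proof.} The action map $N_i\times R_i\to X_i$ is an isomorphism. Indeed, over $Uo$ it is the isomorphism $N_i\times\CC\cong U\cong Uo$, and over $s_iUo$ it is the translate of this by $s_i$. We define $\phi$ on $X_i=N_i\times\PP^1$ by
$$\phi(\nu,z)=(\xi_1(\nu),\ldots,\xi_{i-1}(\nu),\,z,\,\xi_{i+1}(\nu),\ldots,\xi_l(\nu)).$$
Two different charts $X_i$ meet in $Uo$. There every one of these formulas reads $uo\mapsto(\xi_1(u),\ldots,\xi_l(u))$, so they glue.

The open sets $Z_i=\{z_j\ne\infty\text{ for all }j\ne i\}$ cover $Z$, and $\phi^{-1}(Z_i)=X_i$. Over $Z_i$, the map $\phi$ is the product of the identity of $\PP^1$ with $N_i\to N_i/N=\CC^{l-1}$. The latter has the section $(z_j)\mapsto\prod_{j\ne i}u_j(z_j)$, so it is a trivial $N$-bundle. Finally, $\phi_i^\star(\infty)=N_i\times\{\infty\}=Us_io$. \qed

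\subsection{Counting resultants.} We write $\Map(X^\circ)$, $\Map(F^\circ)$ and $\Map(Z)$ for the smooth varieties of morphisms of multidegree $(d_1,\ldots,d_l)$ from $\PP^1$ to these targets.

\begin{lemma}\label{open}
We have $A^1(\Map(X^\circ))=0$ and $\dim E(\Map(X^\circ))=\binom l2$.
\end{lemma}

{\bf Proof.} A map to $Z$ consists of $l$ pairs $[p_i:q_i]$ of coprime binary forms of degree $d_i$, such that no two of the $q_i$ have a common zero. Therefore $\Map(Z)$ is the complement in $\prod_i\PP^{2d_i+1}$ of the $l+\binom l2$ distinct irreducible hypersurfaces
$$\Res(p_i,q_i)=0\quad(1\le i\le l),\qquad\Res(q_i,q_j)=0\quad(1\le i<j\le l).$$
The class of $\Res(p_i,q_i)=0$ is $2d_i$ times the hyperplane class of the $i$th factor. So the first $l$ hypersurfaces span $A^1(\prod_i\PP^{2d_i+1})$, and \eqref{exc} gives
$$A^1(\Map(Z))=0,\qquad\dim E(\Map(Z))=\binom l2.$$
The sum of all the hypersurfaces is ample, so $\Map(Z)$ is affine.

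Now pull back the $N$-bundle $F^\circ\to Z$ of lemma \ref{torsor} by the universal map $\PP^1\times\Map(Z)\to Z$. The pullback is trivial, because $H^1(\PP^1\times\Map(Z),\cO)=0$ and $N$ is an iterated central extension of additive groups. Fix a trivialization. For any family $S\to\Map(Z)$, the lifts to $F^\circ$ are then the morphisms $\PP^1\times S\to N$. These factor through $S$, since $N$ is affine. Hence
$$\Map(F^\circ)\cong N\times\Map(Z).$$
As a variety $N$ is an affine space, so $\Map(F^\circ)$ has the same $E$ and $A^1$ as $\Map(Z)$.

Finally, composition with $\rho_t$ is a family of morphisms over $\mathbb A^1$. It joins the identity of $\Map(X^\circ)$ to a retraction onto $\Map(F^\circ)$. So these two varieties also have the same $E$ and $A^1$. \qed

\subsection{The incidence divisors.} For $w\in W_2$, let $D_w\subset\overline M_{0,3}(X,\beta)$ be the locus of stable maps whose image meets $Y_w$. By definition, $\Map(X^\circ)$ is obtained from $\Map(X)$ by removing these loci.

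\begin{lemma}\label{incidence}
The $D_w$ are distinct prime divisors, and each of them meets $\Map(X)$. The class $\kappa([Y_w])$ is a positive multiple of $[D_w]$.
\end{lemma}

{\bf Proof.} The morphism $ev:\overline M_{0,4}(X,\beta)\to X$ is $G$-equivariant, and the big cell is a free orbit of a subgroup of $G$. So $ev$ is a product over the big cell and over its translates. The fiber is irreducible, because the total space is. Thus $ev^{-1}(Y_w)$ is irreducible of codimension $2$. Its image $D_w$ under $\pi$ is closed, irreducible, $B$-invariant, and of codimension at least $1$.

Write $w=s_as_b$ with $b\le l$. The set $P_aY_w$ is closed, since $P_a/B$ is complete. It is $U$-invariant and contains $s_awo=s_bo$, so it contains $Y_{s_b}$. Every stable map of class $\beta$ meets $Y_{s_b}$, as $d_b>0$. Therefore the translates $gD_w$, indexed by $g\in P_a/B\cong\PP^1$, cover $\overline M_{0,3}(X,\beta)$. It follows that $D_w$ is a divisor, and that it is not contained in the boundary, which is $G$-invariant. In particular $\pi:ev^{-1}(Y_w)\to D_w$ is generically finite, which gives the claim about $\kappa([Y_w])$.

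To tell the divisors apart, consider the $T$-invariant curve
$$C_w=s_aR_b\ \cup\bigcup_{i\le l,\ i\ne b}R_i.$$
It is connected: each $R_i$ contains $o$, and the point $s_ao\in s_aR_b$ equals $o$ if $a>l$ and lies on $R_a$ if $a\le l$. Cover $s_aR_b$ by a $\PP^1$ with degree $d_b$, and each of the other lines $R_i$ with degree $d_i$. Join these covers into a tree, inserting a contracted component if needed, and add three markings. This gives a stable map $f_w$ of class $\beta$ with image $C_w$.

We have $f_w\in D_w$, because $wo\in s_aR_b$. Suppose $f_w\in D_v$ with $v\in W_2$. Then the nonempty closed $T$-invariant set $C_w\cap Y_v$ contains a $T$-fixed point. The only fixed point of $C_w$ outside $X^\circ$ is $wo$. So $wo\in Y_v$, and $v=w$. \qed

\medskip
We apply \eqref{exc} to $\Map(X^\circ)\subset\Map(X)$. By lemmas \ref{open} and \ref{incidence}, it becomes
\begin{equation}\label{main}
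0\to E(\Map(X))\to\QQ^{\binom l2}\to H^4(X)\xrightarrow{\ \kappa\ }A^1(\Map(X))\to0.
\end{equation}

\section{Relations on the moduli spaces of stable maps.}

\subsection{The kernel of $\kappa$.} We write $\psi_i$ for the class of the cotangent line at the $i$th marking.

\begin{lemma}\label{degzero}
For every $n\ge0$, the map $\kappa:H^4(X)\to A^1(M)$ vanishes on $I_\beta$. For every marking $i$ and every $j$, we have in $A^1(M)$
\begin{equation}\label{psi}
\kappa(x_j^2)=2d_j\,ev_i^\star x_j+d_j^2\,\psi_i.
\end{equation}
\end{lemma}

{\bf Proof.} Over $M$, the fibers of $\pi$ are projective lines. So a divisor class of degree zero on the fibers is pulled back from the base, and $\pi_\star$ kills the product of any two such classes. Applying this to $ev^\star x$ and $ev^\star y$, for $x,y\in\beta^\perp$, gives the first claim. For the second, apply it to the square of $ev^\star x_j-d_j\sigma_i$, where $\sigma_i$ is the class of the $i$th section, and use $\pi_\star(\sigma_i^2)=-\psi_i$. \qed

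\begin{lemma}\label{borel}
The product map $\Sym^2\beta^\perp\to H^4(X)$ is injective. Hence $\dim I_\beta=\binom l2$.
\end{lemma}

{\bf Proof.} We use Borel's theorem \cite{B}, \cite{BGG}. The ring $H^\star(G/B^-)$ is the ring of polynomial functions on the rational Cartan subalgebra $\mathfrak t$, modulo the ideal generated by the Weyl group invariants of positive degree. The pullback of $x_i$ corresponds to the $i$th fundamental weight.

There are no linear invariants. So an element $q$ of the kernel is an invariant quadratic form on $\mathfrak t$, that is, an orthogonal sum of multiples of the Killing forms of the simple factors of $G$. The elements of $\beta^\perp$ are linear forms vanishing on $v=\sum_{i\le l}d_i\alpha_i^\vee$. Thus $v$ lies in the radical of $q$. But $v$ has a nonzero component in every simple factor, and the Killing forms are nondegenerate. Hence $q=0$. The dimension follows from $\dim\beta^\perp=l-1$. \qed

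\medskip
{\bf Proof of proposition \ref{key}.} By \eqref{main}, $\kappa$ is surjective and its kernel has dimension $\binom l2-\dim E(\Map(X))$. By lemma \ref{degzero} with $n=3$ and lemma \ref{borel}, this kernel contains the space $I_\beta$ of dimension $\binom l2$. So the kernel equals $I_\beta$, and $E(\Map(X))=0$. \qed

\subsection{The marked points.} We now pass from $\Map(X)$ to $M=M_{0,n}(X,\beta)$.

\begin{lemma}\label{interior}
The group $A^1(M)$ is the one displayed in theorem \ref{general}(i). If $n\le2$, then $E(M)=0$. If $n\ge3$, then $E(M)=E(M_{0,n})$, and this space has dimension $n(n-3)/2$.
\end{lemma}

{\bf Proof.} Let $n\ge3$. Then $M=M_{0,n}\times\Map(X)$, and $M_{0,n}$ is the complement in $\mathbb A^{n-3}$ of the $n(n-3)/2$ hyperplanes $t_i=0$, $t_i=1$, $t_i=t_j$. Apply \eqref{exc} to $M\subset\mathbb A^{n-3}\times\Map(X)$. The removed divisors are principal, so $A^1(M)=A^1(\Map(X))=H^4(X)/I_\beta$. Since $E(\Map(X))=0$, their equations form a basis of $E(M)$.

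Let $n\le2$. Then $M$ is the quotient of $\Map(X)$ by the subgroup $\Gamma\subset PGL_2$ fixing $n$ given points of $\PP^1$. Hence $E(M)\subset E(\Map(X))=0$. The action is proper, since the moduli stack is separated. For a proper action on a smooth variety, $A^1$ of the quotient is the equivariant Picard group tensored with $\QQ$ \cite[theorems 1 and 3]{EG}. Consider the map which forgets the linearization,
$$A^1(M)=\Pic^\Gamma(\Map(X))\otimes\QQ\to A^1(\Map(X))=H^4(X)/I_\beta.$$
By lemma \ref{degzero}, $\kappa$ defines a section of this map.

The kernel comes from the linearizations of the trivial bundle. All units on $\Map(X)$ are constant. So such a linearization is a character of $\Gamma$, and distinct characters give nonisomorphic equivariant bundles. For $n=0$, the group $\Gamma=PGL_2$ has no nontrivial characters. For $n=1$ or $2$, we have $\Gamma=\CC\rtimes\CC^\star$ or $\CC^\star$. Its character group is $\mathbb Z$, generated by the action on the cotangent line at any marking $i$. In these two cases we obtain
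$$A^1(M)=H^4(X)/I_\beta\,\oplus\,\QQ\cdot\psi_i.$$
By \eqref{psi}, we may replace $\psi_i$ by any $ev_i^\star x_j$. \qed

\subsection{The boundary.} It remains to compactify.

\medskip
{\bf Proof of theorem \ref{general}.} Quotient singularities are rational and $\QQ$-factorial \cite[5.15]{KM}. Since $\overline M$ is a rational projective variety with such singularities, $H^1(\overline M,\cO)=H^2(\overline M,\cO)=0$. The exponential sequence then gives
$$H^2(\overline M)=\Pic(\overline M)\otimes\QQ=A^1(\overline M).$$

The sequence \eqref{exc} for $M\subset\overline M$ reads
$$0\to E(M)\xrightarrow{\ \mathrm{div}\ }\bigoplus_{\Delta}\QQ\cdot\Delta\to A^1(\overline M)\to A^1(M)\to0,$$
where $\Delta$ runs over the boundary divisors. Together with lemma \ref{interior}, this proves (i), as well as (ii) for $n\le3$. For $n\ge4$, it shows that the relations among the boundary divisors are spanned by the divisors of the pullbacks to $\overline M$ of the units on $M_{0,n}$. On $\overline M_{0,n}$, the divisors of these units span the relations among the boundary divisors, again by \eqref{exc}. This proves (ii).

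To find the dimension, put $m=2^n(d_1+1)\cdots(d_l+1)$. This is the number of ordered splittings of the markings and of the degree. Exchanging the two parts fixes at most one splitting, so there are $\lfloor(m+1)/2\rfloor$ unordered ones. Exactly $1+n$ of these have a part of degree zero with at most one marking, and must be discarded. By lemma \ref{interior},
$$\dim A^1(M)-\dim E(M)=h^4(X)-\binom l2-\frac{n(n-3)}2.$$
This holds for all $n$, because $-n(n-3)/2$ takes the values $0,1,1$ at $n=0,1,2$. Therefore
$$\dim A^1(\overline M)=\left\lfloor\frac{m+1}2\right\rfloor-1-n-\frac{n(n-3)}2+h^4(X)-\binom l2,$$
which is \eqref{dim}. \qed

\subsection{The case of $SL$ flags.} We only need to write out $H^4(X)/I_\beta$.

\medskip
{\bf Proof of theorem \ref{sl}.} The ring $H^\star(X)$ is generated by the Chern classes of the $\cK_i$, subject only to $\prod_ic(\cK_i)=1$ \cite{B}. We have $c_1(\cK_i)=x_i-x_{i+1}$, where $x_0=x_{l+1}=0$. So $H^4(X)$ is generated by the monomials $x_ix_j$ and by the classes $c_2(\cK_i)$ with $\operatorname{rank}\cK_i\ge2$, with the single relation
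\begin{equation}\label{h4}
\sum_ic_2(\cK_i)-\sum_ix_i^2+\sum_ix_ix_{i+1}=0.
\end{equation}
The $\binom l2$ squares $(x_i/d_i-x_j/d_j)^2$, $i<j$, involve different mixed monomials. They are therefore independent, and form a basis of $\Sym^2\beta^\perp$. Dividing by them eliminates the mixed monomials through the substitution
$$x_ix_j=\frac{d_j}{2d_i}\,x_i^2+\frac{d_i}{2d_j}\,x_j^2.$$
Thus $H^4(X)/I_\beta$ is generated by the $x_i^2$ and by the $c_2(\cK_i)$ with $\operatorname{rank}\cK_i\ge2$. The only relation is the image of \eqref{h4}, namely
$$\sum_ic_2(\cK_i)+\sum_i\left(\frac{d_{i-1}+d_{i+1}}{2d_i}-1\right)x_i^2=0.$$
The coefficient of $x_i^2$ is negative when $i$ is the first index at which $d_i$ is maximal. So this relation is nontrivial, and it does not force any of the generators $c_2(\cK_i)$ to vanish. In other words, $\kappa(c_2(\cK_i))$ is nonzero exactly when $\operatorname{rank}\cK_i\ge2$.

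By theorem \ref{general}(i), the listed classes generate, and \eqref{rel} is a combination of boundary divisors. Moreover, after we subtract a multiple of this relation, any relation among the generators involves only boundary divisors. By theorem \ref{general}(ii), it then comes from $\overline M_{0,n}$. The dimension was computed in theorem \ref{general}. \qed

\begin{remark}\label{zero}
Formula \eqref{dim} can fail if some $d_i$ vanishes. For complete flags in $\CC^4$, with $n=0$ and degree $(1,0,1)$, the moduli space is a $\PP^3$-bundle over the Grassmannian of $2$-planes. Its second Betti number is $2$, while the formula gives $3$.
\end{remark}

\end{document}
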